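\documentclass{article}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ML}{\textup{ML}}
\newcommand{\CV}{\textup{CV}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\numin}{\nu_{\textup{min}}}
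\newcommand{\numax}{\nu_{\textup{max}}}

\title{\textbf{A Short Proof of the Asymptotic Bounds for Mat\'ern Smoothness Estimates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\small
\textbf{Abstract.}
Suppose that a deterministic function is observed at quasi-uniform points of a bounded domain in $\R^d$ and interpolated by a Gaussian process with a Mat\'ern kernel.
Karvonen (2023) proved that, for a function of Sobolev smoothness $\nu_0>d/2$, the maximum likelihood and cross-validation estimates of the smoothness parameter are asymptotically at least $\nu_0$ and $\nu_0-d/2$, respectively.
He also showed that the first bound is sharp and is attained by compactly supported self-similar functions.
We give a short proof of all these statements that uses only linear algebra and basic Fourier analysis.
The approximation theory in the original proof is replaced by one scale mixture of bump functions and the pigeonhole principle.
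No regularity of the boundary is needed.
Under a cone condition, a few more lines raise the bound for cross-validation to $\nu_0$.
\end{quote}

\section{Introduction}

In Gaussian process interpolation a response function $f_0$ is reconstructed from its values at points $X_n=\{x_i\}_{i=1}^n$ of a bounded open set $\Omega\subset\R^d$, using a covariance kernel that is fitted to the same data.
A standard choice \citep{Stein1999} is the Mat\'ern kernel $K_\nu(x,y)=\Phi_\nu(x-y)$, where
\begin{equation}\label{eq:matern}
  \Phi_\nu(z)=\sigma^2c(\nu)\bigg(\frac{\sqrt{2\nu}\,\norm{z}}{\lambda}\bigg)^{\!\nu}
  \mathcal{K}_\nu\bigg(\frac{\sqrt{2\nu}\,\norm{z}}{\lambda}\bigg).
\end{equation}
Here $\mathcal K_\nu$ is the modified Bessel function of the second kind, $\sigma,\lambda>0$ are fixed, and $c(\nu)>0$ is a normalisation.
The smoothness $\nu$ governs both the accuracy of the interpolant and the size of the credible sets.
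It is therefore natural to ask what its maximum likelihood estimate $\hat\nu_\ML^{f_0}(X_n)$ and its leave-one-out cross-validation estimate $\hat\nu_\CV^{f_0}(X_n)$ do as $n\to\infty$.

When the data come from a random field, consistency of maximum likelihood is known on tori \citep{Chen2021,Petit2025}, on closed manifolds \citep{KorteStapff2025}, and for regular grids in a cube \citep{SimasWallin2026}.
For deterministic $f_0$, \citet{PramanickKarvonen2026} treat the related problem of estimating the lengthscale of the Gaussian kernel.
This article concerns the two main results of \citet[Theorems~3.11 and~3.12]{Karvonen2023}.
To state them, suppose that the points are quasi-uniform, that $\nu$ is estimated over a compact interval containing $\nu_0>d/2$, and that $c(\nu)$ is bounded away from zero and infinity on this interval.

\begin{namedtheorem}[No undersmoothing --- Theorem~\ref{thm:lower}]
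Uniformly for $f_0$ in a bounded subset of the Sobolev space $H^{\nu_0}(\Omega)$,
\[
  \liminf_{n\to\infty}\hat\nu_\ML^{f_0}(X_n)\ge\nu_0
  \quad\text{and}\quad
  \liminf_{n\to\infty}\hat\nu_\CV^{f_0}(X_n)\ge\nu_0-d/2 .
\]
\end{namedtheorem}

\begin{namedtheorem}[Consistency and sharpness --- Theorem~\ref{thm:upper}]
We have $\hat\nu_\ML^{f_0}(X_n)\to\nu_0$ for each $\nu_0$-self-similar $f_0$ supported in $\Omega$.
For each $\varepsilon>0$, some $f_0\in H^{\nu_0}(\Omega)$ satisfies $\limsup_{n\to\infty}\hat\nu_\ML^{f_0}(X_n)\le\nu_0+\varepsilon$.
\end{namedtheorem}

The original proof weighs the data-fit term of the likelihood against the log-determinant, and so does ours.
The work lies in estimating these two terms.
For this Karvonen imports a fractional-order sampling inequality on Lipschitz domains \citep{Arcangeli2007} and two bounds on the norm of the conditional mean from \citet{Karvonen2020}.
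The latter rest on the band-limited interpolation theory of \citet{Narcowich2006} and on an argument of \citet{VaartZanten2011}.
\citet{KorteStapff2025} use similar tools.

We prove all the required estimates directly.
The main device is the function
\[
  \varphi_s(x)=\int_0^1t^{s-d-1}\psi(x/t)\dif t,
\]
where $\psi$ is a positive-definite bump function.
It has compact support, and its Fourier transform is comparable to that of a Mat\'ern kernel when $s=2\nu+d$.
At scales $t$ below the spacing of the points, the kernel matrix of $\psi(\cdot/t)$ is the identity.
This observation gives both the lower bound on the determinant and the upper bound on the data-fit.
The same function gives the inequality behind the lower bound on the data-fit, and it is itself the example that proves sharpness.
The one remaining estimate, an upper bound on the determinant, follows from the pigeonhole principle.

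Versions of these estimates are known, and we credit them as they appear.
Scale mixtures of compactly supported kernels are also an old idea, in approximation theory \citep{Buhmann2001} and as finite range decompositions in mathematical physics \citep{HainzlSeiringer2002,Bauerschmidt2013}.
Our contribution is the short route through them.
Section~\ref{sec:general} contains the linear algebra and Section~\ref{sec:matern} proves the two theorems.
Section~\ref{sec:discussion}, which is not needed for them, improves the bound for cross-validation and comments on the assumptions.

\section{General Results}\label{sec:general}

In this section $K_\theta$, for $\theta\in\Theta$, is any family of strictly positive-definite kernels, and $x_1,x_2,\ldots$ are distinct points.
We write $X_n^i=X_n\setminus\{x_i\}$.

\subsection{Gaussian Process Interpolation}

For a finite set $X$, let $K_\theta(X)$ be the kernel matrix, and let $f(X)$ and $K_\theta(x,X)$ be the vectors of values of $f$ and $K_\theta(x,\cdot)$ on $X$.
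The conditional mean and variance are
\begin{align*}
  \mu_{\theta,f}(x\mid X)&=K_\theta(x,X)^\T K_\theta(X)^{-1}f(X),\\
  \V_\theta(x\mid X)&=K_\theta(x,x)-K_\theta(x,X)^\T K_\theta(X)^{-1}K_\theta(x,X),
\end{align*}
and equal $0$ and $K_\theta(x,x)$ when $X$ is empty.
The mean agrees with $f$ on $X$.
Completing the square shows that
\begin{equation}\label{eq:var-min}
  \V_\theta(x_i\mid X_n^i)=\min\big\{a^\T K_\theta(X_n)a \,:\, a\in\R^n,\ a_i=1\big\},
\end{equation}
and that the minimiser satisfies $a^\T f(X_n)=f(x_i)-\mu_{\theta,f}(x_i\mid X_n^i)$.
The Schur complement formula gives
\begin{equation}\label{eq:schur}
  \det K_\theta(X_n)=\V_\theta(x_i\mid X_n^i)\det K_\theta(X_n^i).
\end{equation}

\subsection{Parameter Estimation}

The \emph{data-fit} is $Q_\theta^f(X_n)=f(X_n)^\T K_\theta(X_n)^{-1}f(X_n)$.
The estimates $\hat\theta_\ML^f(X_n)$ and $\hat\theta_\CV^f(X_n)$ are any minimisers over $\Theta$ of, respectively,
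\begin{align*}
  \ell_\ML^f(\theta\mid X_n)&=Q_\theta^f(X_n)+\log\det K_\theta(X_n),\\
  \ell_\CV^f(\theta\mid X_n)&=\sum_{i=1}^n\bigg[\frac{(f(x_i)-\mu_{\theta,f}(x_i\mid X_n^i))^2}{\V_\theta(x_i\mid X_n^i)}+\log\V_\theta(x_i\mid X_n^i)\bigg].
\end{align*}
Let $\Lambda_\theta(X_n)$ be the smallest eigenvalue of $K_\theta(X_n)$.

\begin{lemma}\label{lem:general}
We have $\ell_\ML^f(\theta\mid X_n)\ge Q_\theta^f(X_n)+n\log\Lambda_\theta(X_n)$ and
\[
  n\log\Lambda_\theta(X_n)\le\ell_\CV^f(\theta\mid X_n)\le nQ_\theta^f(X_n)+\log\det K_\theta(X_n).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:var-min}, $\Lambda_\theta(X_n)\le\V_\theta(x_i\mid X_n^i)\le\V_\theta(x_i\mid X_{i-1})$.
By~\eqref{eq:schur}, the product of the right-hand sides over $i$ is $\det K_\theta(X_n)$.
Finally, each fraction in $\ell_\CV^f$ has the form $(a^\T f(X_n))^2/a^\T K_\theta(X_n)a$, and so lies in $[0,Q_\theta^f(X_n)]$ by the Cauchy--Schwarz inequality.
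\end{proof}

\section{Smoothness Estimation for Mat\'erns}\label{sec:matern}

From now on $K_\nu$ is given by~\eqref{eq:matern} and $\Theta=[\numin,\numax]\subset(0,\infty)$.
The conditions
\begin{subequations}
\begin{align}
  \inf_{\nu\in\Theta}c(\nu)&>0,\label{eq:c-lower}\\
  \sup_{\nu\in\Theta}c(\nu)&<\infty\label{eq:c-upper}
\end{align}
\end{subequations}
are assumed only where stated.
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive constants that do not depend on $n$, on the frequency $\xi$, or on the coefficient vector $a$.
We say so explicitly when they are also uniform in $\nu$.

\subsection{Sobolev Spaces}

Put $\widehat f(\xi)=\int f(x)e^{-\mathrm ix^\T\xi}\dif x$ and $\jap{\xi}=(1+\norm{\xi}^2)^{1/2}$.
The space $H^\alpha=H^\alpha(\R^d)$ has the norm $\norm{f}_{H^\alpha}^2=\int\jap{\xi}^{2\alpha}\abs{\widehat f(\xi)}^2\dif\xi$.
For $\alpha>d/2$ its elements have integrable Fourier transforms and are taken to be continuous.
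Their restrictions to $\Omega$ form $H^\alpha(\Omega)$, which is normed by the smallest norm of an extension.
For fixed $\chi\in C_c^\infty(\R^d)$, the inequality $\jap{\xi}\le\sqrt2\,\jap{\xi-\zeta}\jap{\zeta}$ and Young's convolution inequality give
\begin{equation}\label{eq:cutoff}
  \norm{\chi f}_{H^\alpha}\lesssim\norm{f}_{H^\alpha},
\end{equation}
uniformly in $f$ and in $\alpha$ from a bounded subset of $[0,\infty)$.

The Fourier transform of $\Phi_\nu$ is $c(\nu)b(\nu)(2\nu/\lambda^2+\norm{\xi}^2)^{-\nu-d/2}$, with $b$ positive and continuous \citep[Theorem~6.13]{Wendland2005}.
All we need to know about the Mat\'ern kernel is the consequence
\begin{equation}\label{eq:matern-ft}
  \widehat\Phi_\nu(\xi)\asymp c(\nu)\jap{\xi}^{-2\nu-d}\quad\text{uniformly in }\nu\in\Theta.
\end{equation}
For $a\in\R^n$ write $A(\xi)=\sum_{j=1}^na_je^{\mathrm ix_j^\T\xi}$.
If $\Phi$ is continuous and $\Phi$ and $\widehat\Phi$ are integrable, Fourier inversion gives
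\begin{equation}\label{eq:bochner}
  \sum_{i,j=1}^na_ia_j\Phi(x_i-x_j)=(2\pi)^{-d}\int\abs{A(\xi)}^2\,\widehat\Phi(\xi)\dif\xi .
\end{equation}
Hence, uniformly in $\nu\in\Theta$,
\begin{equation}\label{eq:energy}
  a^\T K_\nu(X_n)a\asymp c(\nu)E_\nu(a),\quad\text{where}\quad
  E_\nu(a)=\int\abs{A(\xi)}^2\jap{\xi}^{-2\nu-d}\dif\xi .
\end{equation}
The quantity $E_\nu(a)$ is defined for every $\nu>0$.

Fix a smooth radial function $\psi$ such that $\psi(0)=1$, $\psi(x)=0$ for $\norm{x}\ge1$, $\widehat\psi\ge0$, and $\widehat\psi(0)>0$.
A normalised self-convolution of a non-negative radial bump supported in the ball of radius $1/2$ will do.

\begin{lemma}\label{lem:phi}
For $s>0$, the function $\varphi_s(x)=\int_0^1t^{s-d-1}\psi(x/t)\dif t$ is integrable, vanishes for $\norm{x}\ge1$, and satisfies $\widehat\varphi_s(\xi)\asymp\jap{\xi}^{-s}$, uniformly for $s$ in compact subsets of $(0,\infty)$.
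\end{lemma}
\begin{proof}
The claim about the support is clear.
The $L^1$-norm of $t^{-d}\psi(\cdot/t)$ does not depend on $t$, so $\varphi_s$ is integrable and $\widehat\varphi_s(\xi)=\int_0^1t^{s-1}\widehat\psi(t\xi)\dif t$.
This is positive and continuous in $(s,\xi)$, which settles the case $\norm{\xi}\le1$.
For $\norm{\xi}\ge1$ and any unit vector $v$,
\[
  \norm{\xi}^s\,\widehat\varphi_s(\xi)=\int_0^{\norm{\xi}}t^{s-1}\widehat\psi(tv)\dif t .
\]
This lies between the integrals over $(0,1)$ and $(0,\infty)$, both of which are positive, finite, and continuous in $s$.
\end{proof}

\subsection{Self-Similar Functions}

The following definition is that of \citet{Karvonen2023}.

\begin{definition}\label{def:ss}
Let $\beta>0$.
A function $f\in L^2(\R^d)$ is \emph{$\beta$-self-similar} if
\[
  \abs{\widehat f(\xi)}^2\lesssim\norm{\xi}^{-2\beta-d}
  \quad\text{and}\quad
  \int_{\norm{\xi}\ge r}\abs{\widehat f(\xi)}^2\dif\xi\gtrsim r^{-2\beta}
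\]
for all $\xi\neq0$ and all sufficiently large $r$.
\end{definition}

The first condition puts $f$ in $H^s$ for every $s<\beta$.
By Lemma~\ref{lem:phi}, $\varphi_{\beta+d/2}$ is $\beta$-self-similar.
Translating and shrinking it gives a $\beta$-self-similar function supported in any prescribed ball.

\subsection{Smoothness Estimation}

Let $\Omega\subset\R^d$ be non-empty, bounded and open.
We assume throughout that $\{x_i\}_{i=1}^\infty\subset\Omega$ is \emph{quasi-uniform}.
This means that, for $n\ge2$, the fill-distance $\sup_{x\in\Omega}\operatorname{dist}(x,X_n)$ is at most a constant times the smallest distance between two points of $X_n$.
Comparing volumes shows that the former is $\gtrsim n^{-1/d}$ and the latter is $\lesssim n^{-1/d}$, so both have this order.
There are thus constants $\kappa\in(0,1]$ and $\kappa'>0$ such that
\begin{subequations}
\begin{align}
  \norm{x_i-x_j}&\ge q_n:=\kappa n^{-1/d}&&\text{for }1\le i<j\le n,\label{eq:sep}\\
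  \operatorname{dist}(x,X_n)&\le h_n:=\kappa'n^{-1/d}&&\text{for }x\in\Omega.\label{eq:fill}
\end{align}
\end{subequations}

\subsubsection{Eigenvalue and Determinant Bounds}

The first inequality below is a classical stability bound \citep{Schaback1995}.
The second is a matrix form of the inverse estimates of \citet{Narcowich2006}; see \citet{WenzelIske2024} for such comparisons by way of Ingham-type inequalities.
Here both are read off from one formula.

\begin{proposition}\label{prop:comparison}
Uniformly for $\tau\le\nu$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{eq:comparison}
  q_n^{2\nu}\norm{a}^2\lesssim E_\nu(a)
  \quad\text{and}\quad
  E_\tau(a)\lesssim q_n^{-2(\nu-\tau)}E_\nu(a).
\end{equation}
In particular, if~\eqref{eq:c-lower} holds, then $\Lambda_\nu(X_n)\gtrsim n^{-2\nu/d}$ uniformly in $\nu\in\Theta$.
\end{proposition}
\begin{proof}
Let $G_t(a)=\sum_{i,j}a_ia_j\psi((x_i-x_j)/t)$.
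Then $G_t(a)\ge0$ by~\eqref{eq:bochner}, and $G_t(a)=\norm{a}^2$ for $t\le q_n$ by~\eqref{eq:sep}.
Lemma~\ref{lem:phi} and~\eqref{eq:bochner} give
\[
  E_\nu(a)\asymp\sum_{i,j}a_ia_j\varphi_{2\nu+d}(x_i-x_j)
  =\frac{q_n^{2\nu}}{2\nu}\norm{a}^2+\int_{q_n}^1t^{2\nu-1}G_t(a)\dif t .
\]
Dropping the integral proves the first inequality.
For the second, compare this formula for $\tau$ and $\nu$ term by term, using $t^{2\tau}\le q_n^{-2(\nu-\tau)}t^{2\nu}$ for $t\ge q_n$.
The eigenvalue bound follows from~\eqref{eq:energy}.
\end{proof}

Next comes the usual vanishing-moment estimate, as in \citet{WuSchaback1993}.
Write $\norm{a}_1=\sum_j\abs{a_j}$.

\begin{lemma}\label{lem:moments}
Fix $\nu\in\Theta$ and an integer $m>\nu$.
Suppose that the points $x_j$ with $a_j\ne0$ form a set of diameter at most $\delta$, and that $\sum_ja_jp(x_j)=0$ for all polynomials $p$ of degree less than $m$.
Then $a^\T K_\nu(X_n)a\lesssim\norm{a}_1^2\,\delta^{2\nu}$, with a constant independent of the points and of $\delta$.
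\end{lemma}
\begin{proof}
Taylor expansion of $x\mapsto e^{\mathrm ix^\T\xi}$ about one of the points with $a_j\neq0$ gives $\abs{A(\xi)}\le\norm{a}_1\min\{1,(\delta\norm{\xi})^m\}$.
Therefore
\[
  E_\nu(a)\le\norm{a}_1^2\int\min\{1,(\delta\norm{\xi})^{2m}\}\norm{\xi}^{-2\nu-d}\dif\xi=C\norm{a}_1^2\,\delta^{2\nu},
\]
where $C<\infty$ because $0<\nu<m$.
Now use~\eqref{eq:energy}.
\end{proof}

To bound a determinant we do not have to predict well at every point.
It is enough to find one well-predicted point, remove it, and repeat.
Clustering followed by Taylor expansion is familiar from the determinant method of \citet{BombieriPila1989}.
Determinant bounds for Sobolev kernels have been derived from entropy numbers by \citet{Santin2023}.

\begin{proposition}\label{prop:det}
For each $\nu\in\Theta$ there is a constant $C$ such that
\[
  \log\det K_\nu(X_n)\le-\frac{2\nu}{d}\,n\log n+Cn\quad\text{for all }n.
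\]
\end{proposition}
\begin{proof}
We claim that every set $Y$ of $k$ points in $\Omega$ contains a point $y$ with
\[
  \V_\nu(y\mid Y\setminus\{y\})\le C_0k^{-2\nu/d},
\]
where $C_0$ does not depend on $Y$ or $k$.
Fix an integer $m>\nu$, and let $N-1$ be the dimension of the space of polynomials of degree less than $m$.
For $k<N$ the claim holds because the variance is at most $\Phi_\nu(0)$.
For $k\ge N$, cut a fixed cube containing $\Omega$ into $\lfloor(k/N)^{1/d}\rfloor^d\le k/N$ congruent cubes.
Each has diameter $\lesssim k^{-1/d}$, and one of them contains $N$ points of $Y$.
By counting dimensions, some non-zero vector $a$ supported on these $N$ points annihilates all polynomials of degree less than $m$.
Scale $a$ so that an entry of largest modulus equals $1$, and let $y$ be the corresponding point.
Then $\norm{a}_1\le N$, and the claim follows from~\eqref{eq:var-min} and Lemma~\ref{lem:moments}.

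Removing such points from $X_n$ one at a time and using~\eqref{eq:schur}, we obtain $\det K_\nu(X_n)\le C_0^n(n!)^{-2\nu/d}$.
Finally, $n!\ge(n/e)^n$.
\end{proof}

\subsubsection{Some Norm Bounds}

The data-fit is the squared norm of the conditional mean in the reproducing kernel Hilbert space of $K_\nu$.
Propositions~\ref{prop:fit-upper} and~\ref{prop:fit-lower} take the place of the two bounds on this norm from \citet{Karvonen2020}.

\begin{proposition}\label{prop:fit-upper}
Fix $\nu\in\Theta$ and $\beta\in(d/2,\nu+d/2]$.
Uniformly in $f\in H^\beta(\Omega)$,
\[
  Q_\nu^f(X_n)\lesssim\norm{f}_{H^\beta(\Omega)}^2\,n^{1+2(\nu-\beta)/d}.
\]
\end{proposition}
\begin{proof}
Extend $f$ to $\R^d$ with the same norm.
Let $a=K_\nu(X_n)^{-1}f(X_n)$, so that $Q:=Q_\nu^f(X_n)=a^\T f(X_n)=a^\T K_\nu(X_n)a$.
Fourier inversion, the Cauchy--Schwarz inequality, \eqref{eq:comparison} with $\tau=\beta-d/2$, and~\eqref{eq:energy} give
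\[
  Q^2=\bigg\lvert(2\pi)^{-d}\int\widehat f(\xi)A(\xi)\dif\xi\bigg\rvert^2
  \le\norm{f}_{H^\beta}^2E_{\beta-d/2}(a)
  \lesssim\norm{f}_{H^\beta}^2\,q_n^{-d-2(\nu-\beta)}\,Q .\qedhere
\]
\end{proof}

The next lemma says that a function with densely spaced zeros is controlled by its high frequencies.
It is a whole-space relative of the inequalities of \citet{Narcowich2005} and \citet{Arcangeli2007}.
Absorbing a small oscillation term, as we do in the proof, is standard in irregular sampling \citep{Grochenig1992}.

\begin{lemma}\label{lem:zeros}
For each $s>d/2$ there is $\eta>0$ with the following property.
If $g\in H^s$, $R>0$, and every point of $\R^d$ is within distance $\eta/R$ of a zero of $g$, then
\[
  \int\abs{\widehat g(\xi)}^2\dif\xi\le\int_{\norm{\xi}\ge R}(\norm{\xi}/R)^{2s}\abs{\widehat g(\xi)}^2\dif\xi .
\]
\end{lemma}
\begin{proof}
By scaling we may take $R=1$.
Lemma~\ref{lem:phi} shows that $\varphi_s\in L^2$, and that $g=\varphi_s*w$ for some $w\in L^2$ with $\norm{w}_{L^2}\asymp\norm{g}_{H^s}$.
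This identity holds at every point because both sides are continuous.
For $\eta\le1$ put
\[
  \omega(\eta)=\sup_{\norm{v}\le\eta}\norm{\varphi_s(\cdot+v)-\varphi_s}_{L^2}.
\]
Given $x$, choose a zero $z$ of $g$ with $\norm{x-z}\le\eta$.
Since $\varphi_s$ vanishes outside the unit ball,
\[
  \abs{g(x)}^2=\bigg\lvert\int\big[\varphi_s(x-y)-\varphi_s(z-y)\big]w(y)\dif y\bigg\rvert^2
  \le\omega(\eta)^2\int_{\norm{y-x}\le2}\abs{w(y)}^2\dif y .
\]
Integrating over $x$ gives $\norm{g}_{L^2}\le C\omega(\eta)\norm{g}_{H^s}$, where $C$ does not depend on $g$ or $\eta$.
Translation is continuous in $L^2$, so $\omega(\eta)\to0$ as $\eta\to0$.
For a small enough $\eta$ we therefore have
\[
  2\int\abs{\widehat g(\xi)}^2\dif\xi\le\int\max\{1,\norm{\xi}^{2s}\}\abs{\widehat g(\xi)}^2\dif\xi .
\]
Subtract $\int\abs{\widehat g}^2$ from both sides.
\end{proof}

As in \citet{VaartZanten2011}, we now cut off the interpolant and compare Fourier tails.

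\begin{proposition}\label{prop:fit-lower}
Assume~\eqref{eq:c-upper}.
Let $\beta>d/2$, and let $f$ be $\beta$-self-similar with support in $\Omega$.
Then, for all sufficiently large $n$ and uniformly in $\nu\in\Theta\cap[\beta,\infty)$,
\[
  Q_\nu^f(X_n)\gtrsim n^{1+2(\nu-\beta)/d}.
\]
\end{proposition}
\begin{proof}
Let $\alpha=\nu+d/2$ and $a=K_\nu(X_n)^{-1}f(X_n)$.
The conditional mean $\mu=\sum_ja_j\Phi_\nu(\cdot-x_j)$ has Fourier transform $\widehat\Phi_\nu\overline A$.
Fix $\chi\in C_c^\infty(\Omega)$ with $\chi f=f$, and put $u=\chi\mu$.
By~\eqref{eq:cutoff}, \eqref{eq:matern-ft}, \eqref{eq:c-upper} and~\eqref{eq:bochner}, uniformly in $\nu$,
\begin{equation}\label{eq:u-norm}
  \norm{u}_{H^\alpha}^2\lesssim\int\jap{\xi}^{2\alpha}\,\widehat\Phi_\nu(\xi)^2\abs{A(\xi)}^2\dif\xi
  \lesssim a^\T K_\nu(X_n)a=Q_\nu^f(X_n).
\end{equation}

Fix $s\in(d/2,\beta)$.
The function $g=f-u=\chi(f-\mu)$ belongs to $H^s$ and vanishes on $X_n$ and outside $\Omega$.
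By~\eqref{eq:fill}, Lemma~\ref{lem:zeros} applies to it with $R=\eta/h_n$.
Write $\norm{\cdot}_{\ge r}$ for the $L^2$-norm over $\{\norm{\xi}\ge r\}$, and let $\rho(\xi)=(\norm{\xi}/R)^s$.
For $0<r\le R$,
\begin{align*}
  \norm{\widehat f}_{\ge r}\le\norm{\widehat g}_{L^2}+\norm{\widehat u}_{\ge r}
  &\le\norm{\rho\widehat f}_{\ge R}+\norm{\rho\widehat u}_{\ge R}+\norm{\widehat u}_{\ge r}\\
  &\le C_1R^{-\beta}+2r^{-\alpha}\norm{u}_{H^\alpha}.
\end{align*}
The last step uses the first condition of Definition~\ref{def:ss} and $s<\beta<\alpha$.
By the second condition, the left-hand side is at least $C_2r^{-\beta}$ for large $r$.
The constants $C_1,C_2>0$ do not depend on $n$ or $\nu$.
Take $r=\gamma R$, where $\gamma\in(0,1)$ is fixed so that $C_1\gamma^\beta\le C_2/2$.
For large $n$ we obtain $\norm{u}_{H^\alpha}\ge\frac14C_2r^{\alpha-\beta}$.
Since $r\asymp n^{1/d}$, the claim follows from~\eqref{eq:u-norm}.
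\end{proof}

\subsubsection{Main Results for Mat\'erns}

Recall that $\Omega$ is any bounded open set and that the points are quasi-uniform.

\begin{theorem}\label{thm:lower}
Assume~\eqref{eq:c-lower}.
Let $\nu_0\in(d/2,\numax]$, and let $B$ be a bounded subset of $H^{\nu_0}(\Omega)$.
There is a constant $C$ such that, for all $f_0\in B$ and $n\ge2$,
\[
  \hat\nu_\ML^{f_0}(X_n)\ge\nu_0-\frac{C}{\log n}
  \quad\text{and}\quad
  \hat\nu_\CV^{f_0}(X_n)\ge\nu_0-\frac d2-\frac{C}{\log n}.
\]
\end{theorem}
\begin{proof}
Let $\ell$ be either objective function and $\hat\nu$ a minimiser of it.
Put $\nu_*=\nu_0$ for maximum likelihood and $\nu_*=\nu_0-d/2$ for cross-validation.
There is nothing to prove if $\nu_*<\numin$, so assume that $\nu_*\in\Theta$.
Proposition~\ref{prop:fit-upper} with $\beta=\nu_0$ gives, uniformly over $B$, the bound $Q_{\nu_*}^{f_0}(X_n)\lesssim n$ in the first case and $nQ_{\nu_*}^{f_0}(X_n)\lesssim n$ in the second.
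In both cases Lemma~\ref{lem:general} and Propositions~\ref{prop:comparison} and~\ref{prop:det} yield
\begin{equation}\label{eq:sandwich}
  -\frac{2\hat\nu}{d}\,n\log n-C'n\le\ell(\hat\nu)\le\ell(\nu_*)\le-\frac{2\nu_*}{d}\,n\log n+C'n,
\end{equation}
with $C'$ independent of $n$ and $f_0$.
Hence $\nu_*-\hat\nu\le dC'/\log n$.
\end{proof}

Let $\nu(f_0)=\sup\{\nu:f_0\in H^\nu(\Omega)\}$ and suppose that $\nu(f_0)\in(d/2,\numax]$.
Letting $\nu_0\uparrow\nu(f_0)$ in Theorem~\ref{thm:lower} gives $\liminf_{n\to\infty}\hat\nu_\ML^{f_0}(X_n)\ge\nu(f_0)$.

\begin{theorem}\label{thm:upper}
Assume~\eqref{eq:c-lower} and~\eqref{eq:c-upper}, and let $\nu_0\in(d/2,\numax]$.
\begin{enumerate}
\item If $f_0$ is $\nu_0$-self-similar with support in $\Omega$, then
\[
  \lim_{n\to\infty}\hat\nu_\ML^{f_0}(X_n)=\max\{\nu_0,\numin\}.
\]
\item For each $\varepsilon>0$, some $f_0\in H^{\nu_0}(\Omega)$ satisfies
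\[
  \limsup_{n\to\infty}\hat\nu_\ML^{f_0}(X_n)\le\max\{\nu_0+\varepsilon,\numin\}.
\]
\end{enumerate}
\end{theorem}

The maxima merely record that an estimate cannot leave $\Theta$.
They can be dropped when $\nu_0\in\Theta$.

\begin{proof}
For the first part, write $\hat\nu=\hat\nu_\ML^{f_0}(X_n)$ and $\nu_*=\max\{\nu_0,\numin\}$.
We have $f_0\in H^\beta$ for every $\beta\in(d/2,\nu_0)$, so $\liminf\hat\nu\ge\nu_*$ by Theorem~\ref{thm:lower}.
Fix such a $\beta$.
The objective function at $\hat\nu$ is at most its value at $\nu_*$.
Lemma~\ref{lem:general} and Propositions~\ref{prop:comparison}, \ref{prop:det} and~\ref{prop:fit-upper} therefore give
\[
  Q_{\hat\nu}^{f_0}(X_n)\le Q_{\nu_*}^{f_0}(X_n)+\log\det K_{\nu_*}(X_n)-n\log\Lambda_{\hat\nu}(X_n)
  \lesssim n^{1+2(\nu_*-\beta)/d},
\]
where a term of order $n\log n$ has been absorbed because $\beta<\nu_*$.
If $n$ is large and $\hat\nu\ge\nu_0$, the left-hand side is $\gtrsim n^{1+2(\hat\nu-\nu_0)/d}$ by Proposition~\ref{prop:fit-lower}.
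Comparing exponents gives $\limsup\hat\nu\le\nu_*+\nu_0-\beta$.
Now let $\beta\uparrow\nu_0$.

The second part is trivial if $\nu_0+\varepsilon\ge\numax$.
Otherwise apply the first part, with $\nu_0+\varepsilon$ in place of $\nu_0$, to a translated and shrunken copy of $\varphi_{\nu_0+\varepsilon+d/2}$ supported in $\Omega$.
This function is $(\nu_0+\varepsilon)$-self-similar and hence belongs to $H^{\nu_0}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Cross-Validation}

The loss of $d/2$ in Theorem~\ref{thm:lower} comes from the factor $n$ that multiplies the data-fit in Lemma~\ref{lem:general}.
\citet{Karvonen2023} expected this loss to be an artefact of the proof.
It can indeed be removed under the interior cone condition \citep[Definition~3.6]{Wendland2005}, which is among the assumptions of that paper.
We have not found this improvement in the literature.

For this purpose only, we quote local polynomial reproduction \citep[Theorem~3.14, applied to $\overline\Omega$]{Wendland2005}.
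If $\Omega$ is bounded and satisfies an interior cone condition, then for each $m$ there are $h_0,C>0$ with the following property.
For every finite $Y\subset\Omega$ with fill-distance $h\le h_0$ and every $x\in\Omega$, there are weights $(w_y)_{y\in Y}$ such that $\sum_y\abs{w_y}\le C$, $w_y=0$ when $\norm{x-y}>Ch$, and $\sum_yw_yp(y)=p(x)$ for all polynomials $p$ of degree at most $m$.

\begin{proposition}\label{prop:cv}
In the setting of Theorem~\ref{thm:lower}, suppose also that $\Omega$ satisfies an interior cone condition.
Then $\liminf_{n\to\infty}\inf_{f_0\in B}\hat\nu_\CV^{f_0}(X_n)\ge\nu_0$.
\end{proposition}
\begin{proof}
We may assume that $\nu_0\in\Theta$ and that $n$ is large.
By the cone condition, each $x\in\Omega$ is at distance exactly $3h_n$ from some $x'\in\Omega$.
The points of $X_n$ nearest to $x$ and to $x'$ are distinct, and both lie within $4h_n$ of $x$.
Thus every $X_n^i$ has fill-distance at most $4h_n$.
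Apply the quoted result with $Y=X_n^i$, $x=x_i$ and $m>\nu_0$, and let $a$ have entry $1$ at $x_i$ and $-w_y$ at $y\in Y$.
Then~\eqref{eq:var-min}, Lemma~\ref{lem:moments} and Proposition~\ref{prop:comparison} give, uniformly in $i$,
\[
  V_i:=\V_{\nu_0}(x_i\mid X_n^i)\lesssim h_n^{2\nu_0}\lesssim\Lambda_{\nu_0}(X_n).
\]
The minimiser in~\eqref{eq:var-min} is $V_i$ times the $i$th column of $K_{\nu_0}(X_n)^{-1}$.
The $i$th leave-one-out residual is therefore $V_iv_i$, where $v=K_{\nu_0}(X_n)^{-1}f_0(X_n)$; this is the formula of \citet{Dubrule1983}.
Consequently, the fractions in $\ell_\CV^{f_0}(\nu_0\mid X_n)$ add up to
\[
  \sum_{i=1}^nV_iv_i^2\lesssim\Lambda_{\nu_0}(X_n)\norm{v}^2\le v^\T K_{\nu_0}(X_n)v=Q_{\nu_0}^{f_0}(X_n)\lesssim n .
\]
Hence~\eqref{eq:sandwich} holds for cross-validation with $\nu_*=\nu_0$.
\end{proof}

\subsection{On the Assumptions}

The proof of Theorem~\ref{thm:lower} uses only the boundedness of $\Omega$ and the separation condition~\eqref{eq:sep}.
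The points need not fill the domain.

The support condition in Theorem~\ref{thm:upper} cannot simply be deleted.
A self-similar function supported outside $\Omega$ produces zero data, and then $\hat\nu_\ML^{f_0}(X_n)\to\numax$ by Theorem~\ref{thm:lower}.
The condition can, however, be localised.
If $\chi f$ is $\beta$-self-similar for some $\chi\in C_c^\infty(\Omega)$, the proof of Proposition~\ref{prop:fit-lower} goes through with $g=\chi f-\chi\mu$ and with $\widehat{\chi f}$ in place of $\widehat f$.
The first part of Theorem~\ref{thm:upper} therefore holds whenever $\nu(f_0)\ge\nu_0$ and one such cut-off of $f_0$ is $\nu_0$-self-similar.

\end{document}
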